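\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\EGS}{\mathrm{EGS}}
\newcommand{\mem}{\mathrm{mem}}

\begin{document}

\title{Exact Dominance Thresholds for All-Photonic and Memory-Equipped Quantum Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum switch can measure arriving photons blindly, or it can store them and swap only heralded links. Promponas et al.\ recently compared these two designs through their maximum total throughput, estimated by Monte Carlo for the design with memories. We compare their entire throughput regions, and do so exactly. For clients with a common multiplexing degree, arbitrary link qualities and any measurement budget, the memory-equipped switch supports all traffic that the all-photonic switch supports if and only if it is at least as fast for each client pair served alone. For homogeneous links and arbitrary multiplexing degrees, we also find the exact condition for the reverse containment, computable in polynomial time, and a closed form for the total throughput with memories. With homogeneous links and a common degree, two explicit thresholds therefore decide, at every fidelity target, whether one design dominates or the two are incomparable. Total throughput can overstate the advantage that memories guarantee by a factor linear in the number of clients.
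\end{abstract}

\section{Introduction}

A quantum switch turns link-level entanglement (LLE) with its clients into end-to-end Bell pairs by performing Bell-state measurements (BSMs). Its hardware is usually chosen before its traffic is known. A designer therefore needs to know whether one architecture can carry \emph{every} traffic pattern that another can.

The first family of architectures is all-photonic. An entanglement generation switch (EGS) assigns its Bell-state analyzers to client pairs in advance and measures whatever arrives \cite{gauthier}. Its throughput region is a scaled $b$-matching polytope with a budget on the number of BSMs \cite{source}.

The second family stores qubits and chooses swaps after learning which LLEs exist. When storage lasts one slot, the throughput region is an average of matching polytopes over exponentially many connectivity states \cite{vasantam,valls}. Longer storage is studied in \cite{bhambay,srikant}. In particular, Srikant \cite{srikant} uses the odd-set inequalities of the matching polytope to guarantee a fraction of the capacity region of a switch with buffers and at most one new LLE per client and slot.

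The closest work is that of Promponas, Bacciottini, Polakos, Vardoyan, Towsley and Tassiulas \cite{source}, whose models we adopt. They derive a closed form for the maximum total throughput of the EGS. For the memory-equipped switch they express this quantity as an expectation and estimate it by sampling. They then compare the resulting rate--fidelity curves numerically, noting that total throughput does not describe the whole region. Memory-equipped and optical switches are also compared by simulation in \cite{vecino}. We know of no earlier necessary and sufficient condition for either region to contain the other. This paper contributes the following.

\begin{itemize}[leftmargin=*]
\item For a common multiplexing degree, we prove that the memory-equipped region contains the EGS region exactly when it does so along each coordinate axis (Theorem~\ref{thm:pair}). Contention among pairs, odd cycles in the traffic and the BSM budget impose no further condition. For unequal degrees this test is false, and we give a bound with a small additive error instead (Proposition~\ref{prop:unequal}).
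\item For homogeneous links, we determine exactly when the EGS region contains the memory-equipped region (Theorem~\ref{thm:outer}). We also replace the Monte Carlo estimate of \cite{source} by a closed form (Lemma~\ref{lem:closed}).
\item We combine the two tests into an exact classification at each fidelity target (Corollary~\ref{cor:fid}), and show that total throughput can mislead in both directions.
\end{itemize}

\section{Preliminaries}

\subsection{System Description}

The switch serves a set $\mathcal N$ of $N\ge3$ clients and performs at most $B\ge1$ BSMs per slot. Client $i$ has multiplexing degree $S_i\ge1$, and $M=\sum_iS_i$. We regard the client pairs $ij$ as edges of the complete graph on $\mathcal N$.

For a vector $y$ indexed by pairs, $|y|$ is the sum of its entries, $y(\delta(i))$ is the sum over pairs containing $i$, and $y(E[U])$ is the sum over pairs inside $U\subseteq\mathcal N$. For a vector $c$ indexed by clients, $c(U)=\sum_{i\in U}c_i$. The unit vector of pair $ij$ is $\mathbf e_{ij}$. Given integer supplies $c_i\ge0$, the feasible schedules are
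\[
\mathcal Y(c)=\{y\ge0\text{ integer}:\ y(\delta(i))\le c_i\ \forall i,\ |y|\le B\}.
\]

\textbf{All-photonic switch:} The EGS picks an allocation from $\mathcal X=\mathcal Y(S_1,\dots,S_N)$. An analyzer assigned to $ij$ delivers $r_{ij}>0$ Bell pairs per second; in \cite{source}, $r_{ij}=p^{\mathrm{e2e}}_{ij}/\Delta t$. With $P=\co\,\mathcal X$,
\[
\Lambda_{\EGS}=\{(r_{ij}x_{ij})_{ij}:x\in P\}.
\]

\textbf{Memory-equipped switch:} In each slot, client $i$ obtains $C_i\sim\mathrm{Bin}(S_i,p_i)$ LLEs, independently of the others, where $0<p_i<1$. The switch observes $C$ and picks a schedule in $\mathcal Y(C)$. Unused LLEs are discarded. With $r_{\mem}=p_{\mathrm{swap}}/\Delta t_{\mem}$, the swap success probability divided by the slot length,
\[
\Lambda_{\mem}=r_{\mem}Q,\qquad Q=\sum_c\Prb(C=c)\,\co\,\mathcal Y(c).
\]
Thus $Q$ consists of the means $\E\,y(C)$ of all rules with $y(c)\in\co\,\mathcal Y(c)$. It is convex, and
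\begin{equation}\label{eq:support}
\max_{\lambda\in Q}w\cdot\lambda=\E\max_{y\in\mathcal Y(C)}w\cdot y\quad\text{for every }w.
\end{equation}

Evaluating \eqref{eq:support} is \#P-hard in general. Take $S_i=B=1$, $p_i=\frac12$, and let $w$ indicate the edges of a graph. The value is one minus the fraction of vertex sets that are independent, and counting these is \#P-complete \cite{provan}. Our tests avoid such evaluations.

\textbf{Homogeneous links:} This means $p_i=p$ and $r_{ij}=r_{\EGS}$ for all clients and pairs, the setting compared in \cite{source}. The two architectures need not use the same LLE generation protocol. In this setting we define
\[
\alpha=\max\{a:aP\subseteq Q\},\qquad \gamma=\min\{g\ge0:Q\subseteq gP\}.
\]
Then $\Lambda_{\EGS}\subseteq\Lambda_{\mem}$ iff $r_{\EGS}/r_{\mem}\le\alpha$, and $\Lambda_{\mem}\subseteq\Lambda_{\EGS}$ iff $r_{\EGS}/r_{\mem}\ge\gamma$.

\subsection{Matching Polytopes}

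We use two classical theorems; see \cite[Chs.~30--31]{schrijver}.

\textbf{Edmonds \cite{edmonds}:} The convex hull of the integer vectors $y\ge0$ with $y(\delta(i))\le c_i$ for all $i$ is described by
\begin{align}
y\ge0,\quad y(\delta(i))&\le c_i&&\text{for all }i,\label{eq:deg}\\
c(U)-2y(E[U])&\ge1&&\text{whenever }c(U)\text{ is odd}.\label{eq:odd}
\end{align}

\textbf{Balinski \cite{balinski}:} Each vertex $h$ of the fractional matching polytope $\{h\ge0:h(\delta(i))\le1\ \forall i\}$ is supported on vertex-disjoint single edges, where $h=1$, and odd cycles, where $h=\frac12$.

The budget adds only one inequality. This follows from a standard exchange argument, which we give in Sec.~\ref{app:budget}.

\begin{lemma}\label{lem:budget}
The set $\co\,\mathcal Y(c)$ is described by \eqref{eq:deg}, \eqref{eq:odd} and $|y|\le B$.
\end{lemma}

In particular, $P$ and $Q$ are \emph{down-closed}: each contains every nonnegative vector lying below one of its points.

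\section{Dominance Test 1: Memory-Equipped Switch (Single Pairs)}

\subsection{Common Multiplexing Degree}

Let $S_i=S$ for all $i$, and put $\bar S=\min\{S,B\}$. If only the pair $ij$ is served, the EGS attains rate $\bar S r_{ij}$. The memory-equipped switch attains $r_{\mem}m_{ij}$, where
\[
m_{ij}=\E\min\{C_i,C_j,B\}=\sum_{k=1}^{\bar S}\Prb(C_i\ge k)\,\Prb(C_j\ge k).
\]
Our main result is that these single-pair rates decide dominance for all traffic.

\begin{theorem}[Single-pair test]\label{thm:pair}
Let $S_i=S$ for all $i$, and let $N$, $B$, $(p_i)$ and $(r_{ij})$ be arbitrary. Then
\begin{equation}\label{eq:inner}
\big(m_{ij}\,x_{ij}/\bar S\big)_{ij}\in Q\qquad\text{for every }x\in P.
\end{equation}
Consequently, $\Lambda_{\EGS}\subseteq\Lambda_{\mem}$ if and only if
\begin{equation}\label{eq:test}
\bar S\,r_{ij}\le r_{\mem}\,m_{ij}\qquad\text{for every pair }ij.
\end{equation}
For homogeneous links,
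\begin{equation}\label{eq:alpha}
\alpha=\frac1{\bar S}\sum_{k=1}^{\bar S}\Prb\big(\mathrm{Bin}(S,p)\ge k\big)^2 .
\end{equation}
\end{theorem}

To see the difficulty, take $B>S$ and consider the natural threshold rule $y_{ij}=x_{ij}\min\{c_i,c_j\}/S$. It has the right mean and obeys \eqref{eq:deg}, but it can violate \eqref{eq:odd}. The classical repair multiplies it by $2/3$; a scaling repair of this kind is used for quantum switches in \cite{srikant}. Theorem~\ref{thm:pair} says that nothing needs to be given up. The next lemma gives the reason. Service lost on an odd cycle when all its clients hold equally many LLEs can be recovered in nearby states.

\begin{lemma}[Odd-cycle repair]\label{lem:cycle}
Let $S_i=S$ for all $i$, and let $Z$ be an odd cycle of clients. There is a rule $c\mapsto v^Z(c)$, supported on the edges of $Z$, with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
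\item $0\le v^Z_e(c)\le S/2$ for all $e$, and $v^Z(c)$ satisfies \eqref{eq:deg}.
\item $\E\,v^Z_{ij}(C)\ge\frac12\E\min\{C_i,C_j\}$ for each edge $ij$ of $Z$.
\item Fix $c$ and $U\subseteq\mathcal N$. Let $f_i=c_i$ for $i\in U$ and $f_i=0$ otherwise. With $v=v^Z(c)$, put
\[
\sigma=c(U\cap Z)-2v(E[U]),\quad \tau=\tfrac12\sum_{ij\in Z}|f_i-f_j|.
\]
Then $\sigma\ge\tau/2$. Moreover, $\sigma\ge1$ unless $f\equiv0$ on $Z$ or $f\equiv S$ on $Z$.
\end{enumerate}
\end{lemma}

The proofs are in Secs.~\ref{app:cycle} and~\ref{app:pair}. The exception $f\equiv S$ is unavoidable when $S$ is odd, and the last step of the proof of Theorem~\ref{thm:pair} handles it.

\begin{remark}
The binomial law matters. Suppose $S=2$, $B\ge3$ and every $C_i$ were identically $1$. For the triangle $x_{12}=x_{13}=x_{23}=1$, \eqref{eq:inner} would promise $3/2$ swaps per slot from three LLEs.
\end{remark}

\subsection{Unequal Multiplexing Degrees}

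The single-pair test fails for unequal degrees, even with homogeneous links. Take $(S_1,S_2,S_3)=(1,2,3)$, $p=\frac12$ and $B\ge3$. For the pairs $12$, $13$ and $23$, the ratios $\E\min\{C_i,C_j\}/\min\{S_i,S_j\}$ are $\frac38$, $\frac7{16}$ and $\frac{25}{64}$. Yet the allocation $x_{13}=1$, $x_{23}=2$ gives
\[
\alpha\le\tfrac13\E\min\{C_3,C_1+C_2\}=\tfrac{11}{32}<\tfrac38 .
\]
A guarantee in terms of the smallest degree survives. Write $\alpha_s(p)=\frac1s\sum_{k=1}^s\Prb(\mathrm{Bin}(s,p)\ge k)^2$.

\begin{proposition}\label{prop:unequal}
Assume homogeneous links and let $s=\min_iS_i$. Then $\alpha\ge\alpha_s(p)-1/(3s)$. If $s$ divides every $S_i$, then $\alpha\ge\alpha_s(p)$. If $B\ge s$ and two clients have degree $s$, then $\alpha\le\alpha_s(p)$.
\end{proposition}

The proof is in Sec.~\ref{app:unequal}. For independent $X,X'\sim\mathrm{Bin}(s,p)$ we have $\alpha_s(p)=p-\E|X-X'|/(2s)$. For fixed $p$, the central limit theorem therefore gives
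\[
\alpha_s(p)=p-\sqrt{p(1-p)/(\pi s)}+o(s^{-1/2}),
\]
so the error $1/(3s)$ is of lower order than both displayed terms.

\section{Dominance Test 2: All-Photonic Switch (Stars, Odd Sets and Budget)}

In this section links are homogeneous and the degrees $S_i$ are arbitrary. By \cite[Lemma~1]{source}, the largest number of swaps inside a nonempty set $U$ in state $c$ is
\begin{equation}\label{eq:card}
\min\Big\{B,\ \big\lfloor c(U)/2\big\rfloor,\ c(U)-\max_{i\in U}c_i\Big\}.
\end{equation}
Let $\rho(U)$ be the mean of \eqref{eq:card} at $c=C$. Let
\[
\chi_i=\sum_{k=1}^{\min\{B,S_i\}}\Prb(C_i\ge k)\,\Prb\big(\mathrm{Bin}(M-S_i,p)\ge k\big).
\]

\begin{theorem}[Exact outer threshold]\label{thm:outer}
For homogeneous links, $\Lambda_{\mem}\subseteq\Lambda_{\EGS}$ if and only if $r_{\EGS}\ge\gamma\, r_{\mem}$, where
\begin{equation}\label{eq:gamma}
\gamma=\max\Big\{\max_i\frac{\chi_i}{S_i},\ \max_{U}\frac{2\rho(U)}{S(U)-1},\ \frac{\rho(\mathcal N)}B\Big\}
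\end{equation}
and $U$ ranges over the sets with $S(U)=\sum_{i\in U}S_i$ odd and at least $3$. This value can be computed with $O(M^3)$ arithmetic operations.
\end{theorem}

For a common degree $S$, the middle term is absent if $S$ is even. If $S$ is odd, it needs one evaluation per odd size $|U|$.

The computation rests on a closed form for $\rho$. Write $b_t(k)=\binom tkp^k(1-p)^{t-k}$ and $H(k)=\min\{B,\lfloor k/2\rfloor\}$, and define
\begin{align*}
\varphi(t)&=\sum_{k=0}^tb_t(k)H(k),\\
\psi(a,t)&=\sum_{k=0}^a\sum_{l=0}^{t-a}b_a(k)\,b_{t-a}(l)\,\big(H(k+l)-l\big)^+ .
\end{align*}

\begin{lemma}\label{lem:closed}
We have $\rho(U)=\varphi(S(U))-\sum_{i\in U}\psi(S_i,S(U))$. In particular, the maximum total throughput with memories is
\[
R^{\mathrm{sec}}_{\mem}=r_{\mem}\Big(\varphi(M)-\sum_{i\in\mathcal N}\psi(S_i,M)\Big).
\]
\end{lemma}

The proofs are in Sec.~\ref{app:outer}.

\section{Comparing the Two Architectures}

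We now assume homogeneous links and a common degree $S$.

\subsection{Dominance at a Fidelity Target}

A \emph{setting} $\omega$ of a switch is a choice of its tunable parameters. In \cite{source} these are the source brightness $\beta$ and, for the memory-equipped switch, the block size $K$. The setting determines $r_{\EGS}(\omega)$, or $p(\omega)$ and $r_{\mem}(\omega)$. In the noise model of \cite{source} it also determines the end-to-end fidelity, whatever the schedule.

Fix a target $F_0$ that both switches can meet, and assume that their rates are bounded. Call a setting admissible if its fidelity is at least $F_0$. Let $\Lambda_{\EGS}(F_0)$ and $\Lambda_{\mem}(F_0)$ be the closed convex hulls of the regions of all admissible settings, so that time sharing between settings is allowed. With suprema over admissible settings, define
\begin{gather*}
r^\star=\sup_\omega r_{\EGS}(\omega),\qquad A=\sup_\omega r_{\mem}(\omega)\,\alpha(p(\omega)),\\
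G=\sup_\omega r_{\mem}(\omega)\,\gamma(p(\omega)),
\end{gather*}
where $\alpha$ and $\gamma$ are given by \eqref{eq:alpha} and \eqref{eq:gamma}.

\begin{corollary}\label{cor:fid}
We have $\Lambda_{\EGS}(F_0)\subseteq\Lambda_{\mem}(F_0)$ iff $r^\star\le A$, and $\Lambda_{\mem}(F_0)\subseteq\Lambda_{\EGS}(F_0)$ iff $r^\star\ge G$. If $A<r^\star<G$, each switch supports traffic that the other does not.
\end{corollary}

The proof is in Sec.~\ref{app:fid}. The threshold $A$ does not depend on $N$, nor on $B$ once $B\ge S$. To obtain the best guarantee over all traffic, one can therefore tune $\beta$ and $K$ as for a repeater with two clients.

\subsection{What Total Throughput Misses}

Fix the settings and write $r=r_{\EGS}/r_{\mem}$. Let $E^{\max}=\min\{B,\lfloor NS/2\rfloor\}$ be the largest allocation size. The total throughputs of the two switches cross at $r=\theta$, where $\theta=\rho(\mathcal N)/E^{\max}$. Since $\alpha P\subseteq Q\subseteq\gamma P$, we have $\alpha\le\theta\le\gamma$. The following exact evaluations show that either inequality can be strict.

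\textbf{Baseline dimensions:} Take $N=6$, $S=3$ and $B=8$, as in \cite{source}, and $p=\frac12$. Then
\[
\alpha=\tfrac13\big[(\tfrac78)^2+(\tfrac12)^2+(\tfrac18)^2\big]=\tfrac{11}{32}\approx0.344 .
\]
Also $\varphi(18)=\frac{17}4-2^{-18}$ and $\psi(3,18)=19\cdot2^{-18}$. The first two terms of \eqref{eq:gamma} are at most $\frac12$, so
\[
\gamma=\theta=\tfrac{17}{32}-115\cdot2^{-21}\approx0.531 .
\]
For $\alpha<r<\theta$, total throughput favors memories, although the EGS serves any single pair strictly faster.

\textbf{Weak links:} Let $B\ge S$ and $p\to0$. Then $\alpha=Sp^2+O(p^3)$ and $\rho(\mathcal N)=\binom N2S^2p^2+O(p^3)$. Hence
\[
\theta/\alpha\to\tbinom N2S/E^{\max}\ge N-1 .
\]
For the baseline dimensions the limit is $45/8$.

\textbf{Triangle traffic:} Take $N=4$, $S=1$, $B=2$ and $p=\frac34$. Then $\theta=\frac{81}{128}$, while $\gamma=\frac{27}{32}$ is attained by a set of three clients. For $\theta<r<\gamma$, total throughput favors the EGS, although memories carry more traffic among any three clients.

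\section{Conclusion}

For homogeneous links and a common multiplexing degree, the choice between the two architectures of \cite{source} reduces to two explicit thresholds at each fidelity target. The test for dominance of memories extends to heterogeneous links, and the test for dominance of the EGS extends to unequal degrees. We have not determined $\alpha$ exactly for general unequal degrees, nor a tractable form of the second test for heterogeneous links. Storage over several slots is also outside the present analysis.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:budget}}\label{app:budget}

\begin{proof}
The inequalities are valid for $\mathcal Y(c)$. Conversely, let $y$ satisfy them. By Edmonds' theorem, $y$ is the mean of a random integer vector $Y$ satisfying \eqref{eq:deg}. The possible laws of $Y$ form a compact set, so choose one that minimizes $\E|Y|^2$.

Suppose its support contains $y'$ and $y''$ with $|y'|\ge|y''|+2$. Split each client $i$ into $c_i$ copies and realize $y'$ and $y''$ as ordinary matchings. Their symmetric difference has a path component with one more edge from the first than from the second. Exchanging along this path gives two integer solutions of \eqref{eq:deg}, of sizes $|y'|-1$ and $|y''|+1$, whose sum is $y'+y''$. Moving a small mass from $y',y''$ to these two preserves the mean and lowers $\E|Y|^2$, a contradiction.

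Thus $|Y|$ takes at most two consecutive values, and so $|Y|\le\lceil|y|\rceil\le B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cycle}}\label{app:cycle}

\begin{proof}
Let $Z$ have $n\ge3$ clients. Start from the base rule $v_{ij}=\frac12\min\{c_i,c_j\}$ on the edges of $Z$. For each $k\in\{1,\dots,S-1\}$ we single out two kinds of states on $Z$.

\begin{itemize}[leftmargin=*]
\item The \emph{$k$-flat} state has $c_i=k$ for all $i\in Z$.
\item For consecutive clients $a,b,d$ of $Z$, in either direction, the \emph{$k$-ramp} $(a,b,d)$ has $c_a=k-1$, $c_d=k+1$, and $c_i=k$ for all other $i\in Z$, including $b$.
\end{itemize}
These states are all distinct. Indeed, in a ramp $a$ is the unique minimum, $d$ is the unique maximum, and $b$ is their only common neighbor because $n$ is odd.

In the $k$-ramp $(a,b,d)$, add $\frac12$ to $v_{bd}$. Let $g_e(k)$ be the total probability of the $k$-ramps that raise edge $e$, and put $g(k)=\sum_eg_e(k)>0$. In the $k$-flat state, subtract $g_e(k)/(2g(k))$ from each $v_e$, which removes $\frac12$ in total. In all other states keep the base rule. This defines $v^Z$.

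\emph{(a) Feasibility:} The base rule has the stated properties. In a flat state each entry drops from $k/2\ge\frac12$ by at most $\frac12$. In a ramp, the raised entry is $(k+1)/2\le S/2$. The load at $b$ is $\frac{k-1}2+\frac{k+1}2=c_b$, and the load at $d$ is at most $\frac{k+1}2+\frac k2\le c_d$. The other loads are unchanged.

\emph{(b) Mean:} Let $\Pi_k$ be the probability of the $k$-flat state, and let $o_i=p_i/(1-p_i)$. The $k$-ramp $(a,b,d)$ has probability
\begin{align*}
&\Pi_k\,\frac{\Prb(C_a=k-1)}{\Prb(C_a=k)}\,\frac{\Prb(C_d=k+1)}{\Prb(C_d=k)}\\
&\qquad=\Pi_k\,\frac k{k+1}\,\frac{S-k}{S-k+1}\,\frac{o_d}{o_a}\ \ge\ \frac{\Pi_k}4\,\frac{o_d}{o_a}.
\end{align*}
Since $o_d/o_a+o_a/o_d\ge2$, the two $k$-ramps centered at $b$ have total probability at least $\Pi_k/2$. Summing over $b$ gives $g(k)\ge n\Pi_k/2>\Pi_k$. The modifications therefore change the mean of $v_e$ by
\[
\sum_{k=1}^{S-1}\frac{g_e(k)}2\Big(1-\frac{\Pi_k}{g(k)}\Big)\ge0 .
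\]

\emph{(c) Slack:} For the base rule, $2v(E[U])=\sum_{ij\in Z}\min\{f_i,f_j\}$. The identity $2\min\{f_i,f_j\}=f_i+f_j-|f_i-f_j|$ then gives $\sigma=\tau$. Also $\tau\ge\max_Zf-\min_Zf$, because two arcs of $Z$ join a maximizer to a minimizer.

Suppose first that $c$ is a $k$-ramp $(a,b,d)$ with $b,d\in U$. Then $\sigma=\tau-1$. Since $f_d=k+1$ and $f_a\le k-1$, we have $\tau\ge2$. Hence $\sigma\ge\max\{1,\tau/2\}$.

In every other case no entry inside $U$ was raised, so $\sigma\ge\tau$. If $f$ is not constant on $Z$, then $\tau\ge1$. If $f\equiv k$ on $Z$ with $1\le k\le S-1$, then $Z\subseteq U$ and $c$ is $k$-flat, so $\sigma=1$. Only $f\equiv0$ and $f\equiv S$ remain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}\label{app:pair}

\begin{proof}
We first deduce the test from \eqref{eq:inner}. If \eqref{eq:test} holds, then \eqref{eq:inner} and down-closedness give $\Lambda_{\EGS}\subseteq\Lambda_{\mem}$. Conversely, $\bar Sr_{ij}\mathbf e_{ij}\in\Lambda_{\EGS}$, while by \eqref{eq:support} the largest $ij$-coordinate in $\Lambda_{\mem}$ is $r_{\mem}m_{ij}$. So \eqref{eq:test} is necessary. Formula \eqref{eq:alpha} is the homogeneous case.

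By convexity it suffices to prove \eqref{eq:inner} for integer $x\in\mathcal X$. If $B\le S$, the vector in \eqref{eq:inner} is $\sum_{ij}(x_{ij}/B)\,m_{ij}\mathbf e_{ij}$. This is a convex combination of $0$ and the points $m_{ij}\mathbf e_{ij}\in Q$. From now on let $B>S$, so that $\bar S=S$ and $m_{ij}=\E\min\{C_i,C_j\}$.

\emph{(I) The rule:} The vector $x/S$ is a fractional matching. Write
\[
x/S=\sum_h\mu_hh,\qquad \mu_h>0,\quad \sum_h\mu_h=1,
\]
where each $h$ is a vertex of the fractional matching polytope. Each $h$ is supported inside the support of $x$. By Balinski's theorem, $h$ partitions $\mathcal N$ into \emph{pieces}: single edges, odd cycles and uncovered clients.

Let $y^h(c)$ equal $\min\{c_i,c_j\}$ on each single edge $ij$, equal $v^Z(c)$ on each odd cycle $Z$, and vanish elsewhere. Set
\[
y(c)=\sum_h\mu_h\,y^h(c).
\]
By Lemma~\ref{lem:cycle}(a), $y(c)$ satisfies \eqref{eq:deg}, and $y^h(c)\le Sh$. Hence $y(c)\le x$ and $|y(c)|\le B$. By Lemma~\ref{lem:cycle}(b),
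\[
\E\,y_{ij}(C)\ge\sum_h\mu_hh_{ij}m_{ij}=m_{ij}x_{ij}/S .
\]
By Lemma~\ref{lem:budget} and down-closedness of $Q$, it remains to verify \eqref{eq:odd} for $y(c)$.

\emph{(II) Slack of a set:} Fix $c$ and $U$ with $c(U)$ odd, and let $f$ equal $c$ on $U$ and $0$ elsewhere. Put $\sigma^h=c(U)-2y^h(c)(E[U])$. We must show that $\sum_h\mu_h\sigma^h\ge1$.

For a piece $J$ and a function $u\ge0$ on $\mathcal N$, define
\[
\tau_J(u)=\begin{cases}
|u_i-u_j|,&J\text{ the single edge }ij,\\
\frac12\sum_{ij\in J}|u_i-u_j|,&J\text{ an odd cycle},\\
u_i,&J\text{ the uncovered client }i.
\end{cases}
\]
The slack $\sigma^h$ is a sum of contributions $\sigma_J$ from the pieces of $h$. For a single edge or an uncovered client, $\sigma_J=\tau_J(f)$, a nonnegative integer. For an odd cycle, $\sigma_J$ is the quantity $\sigma$ of Lemma~\ref{lem:cycle}(c). Thus
\begin{equation}\label{eq:kappa}
\sigma_J\ge\kappa_J\,\tau_J(f)\ge0,
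\end{equation}
where $\kappa_J=\frac12$ for odd cycles and $\kappa_J=1$ otherwise.

If $\sigma^h\ge1$ for every $h$, we are done. So assume that $\sigma^{h_0}<1$ for some $h_0$.

\emph{(III) Every layer is odd:} Each piece of $h_0$ has $\sigma_J<1$. Therefore $f$ is constant on each single edge of $h_0$ and zero on each uncovered client. By Lemma~\ref{lem:cycle}(c), $f$ is identically $0$ or identically $S$ on each odd cycle of $h_0$. Let $t$ be the number of these cycles on which $f\equiv S$.

Consider the layers $W_k=\{i:f_i\ge k\}$ for $1\le k\le S$. Each layer is the union of those $t$ odd cycles and some single edges, so $|W_k|\equiv t\pmod2$. It follows that $c(U)=\sum_k|W_k|\equiv St\pmod 2$. Since $c(U)$ is odd, $S$ and $t$ are odd. Hence $S|W_k|$ is odd for every $k$.

\emph{(IV) Every layer contributes $1/S$:} Let $\mathbf 1_W$ denote the indicator of $W$. Checking each kind of piece gives, for every $h$,
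\begin{gather*}
\tau_J(f)=\sum_{k=1}^S\tau_J(\mathbf 1_{W_k}),\\
\sum_{J\text{ of }h}\tau_J(\mathbf 1_W)=|W|-2h(E[W]).
\end{gather*}
Define
\begin{align*}
D_k&=S\sum_h\mu_h\sum_{J\text{ of }h}\tau_J(\mathbf 1_{W_k})=S|W_k|-2x(E[W_k]),\\
D_k'&=S\sum_h\mu_h\sum_{J\text{ of }h}\kappa_J\,\tau_J(\mathbf 1_{W_k}).
\end{align*}
By step (III) and the integrality of $x$, $D_k$ is a positive odd integer. We claim that $D_k'\ge1$.

If $D_k\ge3$, then $D'_k\ge D_k/2>1$. Suppose that $D_k=1$. Summing $x(\delta(i))\le S$ over $i\in W_k$ shows that the edges leaving $W_k$ have total $x$-value at most $D_k=1$. So at most one edge of the support of $x$ leaves $W_k$. Every odd cycle of every $h$ lies in that support, and a cycle crosses a cut an even number of times. Hence none of these cycles crosses. Their terms in $D_k$ and $D_k'$ vanish, and $D_k'=D_k=1$.

Finally, \eqref{eq:kappa} gives
\[
\sum_h\mu_h\sigma^h\ge\frac1S\sum_{k=1}^SD_k'\ge1 .\qedhere
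\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unequal}}\label{app:unequal}

\begin{proof}
Fix $x\in\mathcal X$. Put $z_i=(c_i-\frac13)^+/S_i$ and $y_{ij}(c)=x_{ij}\min\{z_i,z_j\}$. Then $y\le x$ and $y(\delta(i))\le(c_i-\frac13)^+$.

Let $c(U)$ be odd. If at least three clients of $U$ have $c_i>0$, summing these load bounds over $U$ gives \eqref{eq:odd}. If exactly two do, say $i$ and $j$, then $y(E[U])\le\min\{c_i,c_j\}\le(c(U)-1)/2$. If only one does, $y(E[U])=0$. So $y(c)\in\co\,\mathcal Y(c)$ by Lemma~\ref{lem:budget}.

Let $C_i'$ count the successes among the first $s$ attempts of client $i$. Then $\E[C_i'/s\mid C]=C_i/S_i$. Jensen's inequality for the concave function $\min$ gives
\[
\E\min\{C_i/S_i,\,C_j/S_j\}\ge\E\min\{C_i',C_j'\}/s=\alpha_s(p).
\]
Since $z_i\ge c_i/S_i-1/(3s)$, the first claim follows.

If $s$ divides every $S_i$, split client $i$ into $S_i/s$ virtual clients of degree $s$. Distribute the endpoints of the units of $x$ among them, at most $s$ to each, to obtain an allocation $x'$. The terms in \eqref{eq:alpha} decrease with $k$, so that average is at least $\alpha_s(p)$ for every $B$. By Theorem~\ref{thm:pair} and down-closedness, the virtual switch has a random schedule with mean $\alpha_s(p)x'$. This schedule uses only the support of $x'$, so it never pairs two copies of one client. Merging the copies gives a random element of $\mathcal Y(C)$ with mean $\alpha_s(p)x$. Its conditional mean given $C$ is the required rule.

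For the last claim, let $S_i=S_j=s\le B$. Then $s\,\mathbf e_{ij}\in P$, while the largest $ij$-coordinate in $Q$ is $s\,\alpha_s(p)$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:closed} and Theorem~\ref{thm:outer}}\label{app:outer}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $T=c(U)$. If $H(T)>T-c_i$, then $c_i>T/2$. This holds for at most one $i\in U$, and that client attains the maximum in \eqref{eq:card}. Hence \eqref{eq:card} equals
\[
H(T)-\sum_{i\in U}\big(H(T)-(T-c_i)\big)^+ .
\]
Take expectations, using that $C_i$ and $C(U)-C_i$ are independent binomials. The formula for $R^{\mathrm{sec}}_{\mem}$ follows from \eqref{eq:support} with $w$ the all-ones vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
By Lemma~\ref{lem:budget}, a vector $\lambda\ge0$ lies in $gP$ iff
\begin{gather*}
\lambda(\delta(i))\le gS_i\ \ \forall i,\qquad |\lambda|\le gB,\\
\lambda(E[U])\le g\,(S(U)-1)/2\quad\text{for }S(U)\ge3\text{ odd}.
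\end{gather*}
A set with $S(U)=1$ contains no pair and can be omitted. Thus $Q\subseteq gP$ iff the maximum over $Q$ of each left side obeys its bound. By \eqref{eq:support} and \eqref{eq:card}, these maxima are
\[
\E\min\{B,C_i,C(\mathcal N)-C_i\}=\chi_i,\quad \rho(\mathcal N),\quad \rho(U),
\]
respectively. This proves \eqref{eq:gamma}.

For the running time, tabulate all $b_t(k)$ in $O(M^2)$ operations and fix $t\le M$. Computing $\varphi(t)$ and all $\psi(S_i,t)$ with $S_i\le t$ takes $O(M^2)$ operations. By Lemma~\ref{lem:closed}, maximizing $\rho(U)$ subject to $S(U)=t$ means minimizing the additive cost $\sum_{i\in U}\psi(S_i,t)$ subject to $\sum_{i\in U}S_i=t$. The usual knapsack recursion does this in $O(Nt)$ operations. Summing over $t$ gives $O(M^3)$, which also covers the $\chi_i$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:fid}}\label{app:fid}

\begin{proof}
We have $\Lambda_{\EGS}(F_0)=r^\star P$. By Theorem~\ref{thm:pair}, the closed set $\Lambda_{\mem}(F_0)$ contains $r_{\mem}(\omega)\alpha(p(\omega))P$ for each admissible $\omega$. Hence it contains $AP$, and so $r^\star P$ whenever $r^\star\le A$.

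Conversely, every admissible memory-equipped region satisfies $\lambda_{12}\le\bar SA$, and therefore so does $\Lambda_{\mem}(F_0)$. Since $\bar Sr^\star\mathbf e_{12}\in r^\star P$, containment forces $r^\star\le A$.

Finally, $r^\star P$ is closed and convex. It contains $\Lambda_{\mem}(F_0)$ iff it contains the region of each admissible setting. By Theorem~\ref{thm:outer}, this is the condition $r^\star\ge G$.
\end{proof}

\end{document}
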